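# Uniform-in-diffusivity mixing by shear flows from van der Corput's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the sharp uniform-in-diffusivity mixing estimate for shear flows, in the $W^{1,1}\to W^{-1,\infty}$ form due to Liss and Luan. We apply van der Corput's lemma to the Feynman–Kac formula along two lines in path space. Translating the Brownian path gives mixing. Moving its midpoint gives the dissipation needed at late times, so no enhanced dissipation theorem is assumed. The same argument proves the second theorem of Liss and Luan in a stronger form.

## 1. Results and background

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\nu>0$, and let $f$ solve

$$
\partial_tf+b(y)\partial_xf=\nu\Delta f\ \text{ on }\mathbb T^2,\qquad f(0)=f_0,\qquad \int_{\mathbb T}f_0(x,y)\,dx=0. \tag{1}
$$

We assume that $b\in C^{N+1}(\mathbb T;\mathbb R)$ and that

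$$
\text{for each }y\text{ there is }j\in\{1,\dots,N+1\}\text{ with }b^{(j)}(y)\ne0. \tag{H}
$$

For smooth $b$ this is Assumption 1 of [LL]. A periodic function has a critical point, so $N\ge1$. We write

$$
\alpha=\frac1{N+1}\le\frac12,\qquad \langle t\rangle=(1+t^2)^{1/2},\qquad f_k(t,y)=\int_{\mathbb T}e^{-ikx}f(t,x,y)\,dx .
$$

The $W^{-1,\infty}(\mathbb T)$ norm is the dual norm of $W^{1,1}(\mathbb T)$. Unless stated otherwise, constants $C,c>0$ depend only on $b$ and $N$.

**Theorem 1.** *Let $f_0\in\ell^2_k(W^{1,1}_y)$. For all $\nu>0$, $t\ge0$ and $k\ne0$,*

$$
\|f_k(t)\|_{W^{-1,\infty}}\le C\langle kt\rangle^{-\alpha}\|f_k(0)\|_{W^{1,1}}.
$$

*Consequently, by squaring and summing over $k$,*

$$
\|f(t)\|_{\ell^2_k(W_y^{-1,\infty})}\le C\langle t\rangle^{-\frac1{N+1}}\|f_0\|_{\ell^2_k(W_y^{1,1})}.
$$

The last inequality is the main theorem of Liss and Luan [LL, Theorem 1.1].

**Theorem 2.** *Let $f_0\in L^\infty(\mathbb T^2)$ with $\partial_yf_0\in L^1(\mathbb T^2)$. For all $\nu>0$ and $t>0$,*

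$$
\sup_x\|f(t,x,\cdot)\|_{W^{-1,\infty}}\le C\langle t\rangle^{-\alpha}\big(\|f_0\|_{L^\infty}+\|\partial_yf_0\|_{L^1}\big).
$$

This implies the $L^\infty_xW^{1,\infty}_y\to L^\infty_xW^{-1,1}_y$ estimate of [LL, Theorem 1.2]. It has a stronger norm on the left and a weaker norm on the right.

### Previous work

For $\nu=0$, the rate $t^{-\alpha}$ is classical and optimal; see [BCZ, Appendix A] and [AB, Section 1]. Estimates uniform in $\nu$ were proved for monotone shears by Coti Zelati [CZ].

Albritton and Beekie [AB] first obtained the sharp rate for all times in the presence of critical points. They proved an $L^2_xH^1_y\to L^2_xH^{-1}_y$ estimate for small $\nu$, using pointwise bounds on resolvent kernels. Their estimate also carries an exponential factor in time, which is not part of the theorems of [LL] or of those above.

The simplest previous proof I know is that of Liss and Luan [LL]. They use the stochastic representation and discard the paths with large vertical displacement. For $t\le\nu^{-p}$, with a suitable $p<1$, they:

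- estimate sublevel sets of the derivative of the random phase, treating critical points of even and odd order separately;
- count zeros of the derivatives of the phase;
- bound the variation of the reciprocal of its derivative;
- integrate by parts.

For $t\ge\nu^{-p}$ they invoke the enhanced dissipation theorem for shear flows. This is a substantial separate result, proved for example by hypocoercivity (up to a logarithm) [BCZ], hypoellipticity [ABN], Malliavin calculus [V], or Girsanov's theorem [GLM].

### What is new

The main contribution is the proof. From [LL] I keep the stochastic representation, the removal of large displacements, and the split into early and late times. **Both their analysis of the random phase and the enhanced dissipation theorem are replaced by one short lemma, used twice.**

The observation is that the first derivative of the phase is awkward because $b'$ can change sign along the path. However, on every short interval some derivative $b^{(j)}$ stays away from zero, and this property survives averaging along the path with a nonnegative weight.

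Varying the noise while fixing its vertical endpoint also underlies [V] and [GLM]. Here it is done by conditioning on all but one Gaussian coordinate, a classical device (see [DLS]). The coordinate is the first midpoint displacement in Lévy's construction of Brownian motion.

Section 2 is the complete proof of Theorem 1. It uses the Feynman–Kac formula, Doob's maximal inequality, and the following calculus lemma.

**Van der Corput's lemma.** *Let $I$ be a compact interval and let $\psi\in C^{\max(j,2)}(I;\mathbb R)$ satisfy*

$$
|\psi^{(j)}|\ge\lambda>0\ \text{ on }I,\qquad\text{and, if }j=1,\quad \int_I|\psi''|\le K\lambda. \tag{2}
$$

*Then, for $a\in W^{1,1}(I)$,*

$$
\Big|\int_Ie^{-i\psi}a\,dz\Big|\le C_{j,K}\,\lambda^{-1/j}\|a\|_I,\qquad\text{where }\ \|a\|_I=\sup_I|a|+\int_I|a'| .
$$

For $j\ge2$ see [S, Chapter VIII, §1.2]. For $j=1$ it is one integration by parts. A more general version is proved in full in Section 3.

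## 2. Proof of Theorem 1

### Reduction

Let $S_t=S^\varepsilon_t$ be the solution operator of $\partial_tu+ibu=\varepsilon\partial_y^2u$ on $\mathbb T$. By complex conjugation we may take $k\ge1$. Rescaling time as in [AB] gives

$$
f_k(t)=e^{-\nu k^2t}\,S^{\varepsilon}_{kt}f_k(0),\qquad \varepsilon=\nu/k. \tag{3}
$$

Since $\nu k^2t\ge\varepsilon kt$, it suffices to prove that

$$
e^{-\varepsilon t}\Big|\int_{\mathbb T}g\,S_tu\,dy\Big|\le C\langle t\rangle^{-\alpha}\qquad\text{whenever }\ \|u\|_{W^{1,1}},\ \|g\|_{W^{1,1}}\le1, \tag{4}
$$

for all $\varepsilon>0$ and $t\ge0$.

Let $X=\sqrt{2\varepsilon}\,W$, where $W$ is a standard Brownian motion, and regard functions on $\mathbb T$ as periodic functions on $\mathbb R$. The Feynman–Kac formula reads

$$
S_tu(y)=\mathbf E\big[e^{-i\Phi(y+X)}u(y+X_t)\big],\qquad \Phi(w)=\int_0^tb(w_s)\,ds. \tag{5}
$$

In particular $\|S_t\|\le1$, where $\|\cdot\|$ is the operator norm on $C(\mathbb T)$. As $W^{1,1}(\mathbb T)$ embeds in $C(\mathbb T)$, this proves (4) if $t\le1$ or $\varepsilon\ge1$.

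### The phase along a line of paths

By (H) and compactness (take a Lebesgue number), there are $\delta,c_0>0$ with the following property. On each closed interval of length $3\delta$, one of $b',\dots,b^{(N+1)}$ has absolute value at least $c_0$ throughout.

**Lemma 3.** *Let $t\ge1$ and $w,h\in C([0,t];\mathbb R)$, with $0\le h\le1$ and $\int_0^th\ge t/2$. Let $I$ be a compact interval such that all the paths $w+zh$, $z\in I$, take values in one interval of length $3\delta$. Then $\psi(z)=\Phi(w+zh)$ satisfies (2) with some $j\le N+1$, $\lambda=ct$ and $K=C$. Consequently,*

$$
\Big|\int_Ie^{-i\Phi(w+zh)}a(z)\,dz\Big|\le Ct^{-\alpha}\|a\|_I .
$$

*Proof.* Choose $j$ with $|b^{(j)}|\ge c_0$ on the interval containing the paths. There $b^{(j)}$ has constant sign, so by Jensen's inequality

$$
|\psi^{(j)}(z)|=\Big|\int_0^th_s^j\,b^{(j)}(w_s+zh_s)\,ds\Big|\ge c_0\int_0^th_s^j\,ds\ge c_02^{-j}t .
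$$

Also $|\psi''|\le t\|b''\|_\infty$, and $|I|\le6\delta$ because $\max h\ge1/2$. This gives (2). Now apply van der Corput's lemma and use $t^{-1/j}\le t^{-\alpha}$. ∎

For $t\ge1$, we apply the lemma on the event $G=\{\sup_{s\le t}|X_s|\le\delta\}$. Doob's inequality gives

$$
\mathbf P(G^c)\le\delta^{-2}\,\mathbf E X_t^2=2\delta^{-2}\varepsilon t. \tag{6}
$$

### Step 1: translate the path

Fix a path $X$ in $G$, and cut $[0,2\pi]$ into $\lceil2\pi/\delta\rceil$ intervals $I$ of length at most $\delta$. On each, apply Lemma 3 with $w=X$, $h\equiv1$ and $a(y)=u(y+X_t)g(y)$, for which $\|a\|_I\le C$. On $G^c$, bound the integrand by $\|u\|_\infty\|g\|_\infty\le C$. By (5), (6) and Fubini's theorem,

$$
\Big|\int_{\mathbb T}g\,S_tu\,dy\Big|\le C\big(t^{-\alpha}+\varepsilon t\big),\qquad t\ge1. \tag{A}
$$

### Step 2: move the midpoint

Put

$$
Z=X_{t/2}-\tfrac12X_t,\qquad h_s=\tfrac2t\min(s,t-s),\qquad Y=X-Zh .
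$$

Then $\mathbf EZ^2=\varepsilon t/2$ and $\mathbf E[X_sZ]=\varepsilon\min(s,t-s)=h_s\,\mathbf EZ^2$. So $Y$ and $Z$ are uncorrelated and jointly Gaussian, hence independent. The Gaussian density $p$ of $Z$ satisfies $\|p\|_I\le3\sup p=3(\pi\varepsilon t)^{-1/2}$ on every interval $I$.

The endpoint $X_t=Y_t$ does not depend on $Z$. Moreover $G=\{Z\in I(Y)\}$, where

$$
I(Y)=\Big\{z:\ \sup_{s\le t}|Y_s+zh_s|\le\delta\Big\}
$$

is compact and convex, hence an interval (possibly empty). Integrating first in $Z$ gives

$$
\mathbf E\big[\mathbf 1_G\,e^{-i\Phi(y+X)}u(y+X_t)\big]
=\mathbf E\Big[u(y+Y_t)\int_{I(Y)}e^{-i\Phi(y+Y+zh)}p(z)\,dz\Big].
$$

The paths in the inner integral stay in $[y-\delta,y+\delta]$, so Lemma 3 applies with $w=y+Y$ and $a=p$. This holds for every $u\in C(\mathbb T)$ and every $y$. Together with (6), it gives

$$
\|S_t\|\le C\big(t^{-\alpha}(\varepsilon t)^{-1/2}+\varepsilon t\big),\qquad t\ge1. \tag{B}
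$$

### Step 3: combine the two bounds

Let $\varepsilon<1$ and $\tau=\varepsilon^{-\frac{N+1}{N+2}}>1$, so that $\varepsilon\tau=\tau^{-\alpha}=\varepsilon^{\frac1{N+2}}$.

If $1\le t\le(N+2)\tau$, then $\varepsilon t\le Ct^{-\alpha}$, and (A) gives (4).

If $t\ge(N+2)\tau$, we use (B) at time $\tau$, which gives $\|S_\tau\|\le C\varepsilon^{\frac1{2(N+2)}}$. Since $S$ is a contraction semigroup,

$$
e^{-\varepsilon t}\|S_t\|\le e^{-\varepsilon t}\|S_\tau\|^{N+2}\le C\varepsilon^{1/2}e^{-\varepsilon t}\le Ct^{-1/2}\le Ct^{-\alpha}.
$$

This proves (4), and with it Theorem 1. ∎

**Remark.** The enhanced dissipation theorem that [LL] import also follows from (B). At time $T=A\varepsilon^{-\frac{N+1}{N+3}}$, the right side of (B) equals $C(A^{-\alpha-1/2}+A\varepsilon^{\frac2{N+3}})$. This is at most $1/2$ if we first take $A$ large and then $\varepsilon$ small. Iterating, for all small $\varepsilon$,

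$$
\|S_t\|\le2\exp\big(-c\,\varepsilon^{\frac{N+1}{N+3}}t\big).
$$

Since $S_t$ equals its transpose, the same bound holds on $L^1$, and by interpolation on $L^2$.

## 3. Proof of Theorem 2

The usual proof of van der Corput's lemma works with any periodic function of mean zero in place of $e^{-ix}$.

**Lemma 4.** *Let $\psi$ satisfy (2). Let $F\in C^1(\mathbb T\times I)$ satisfy $\int_{\mathbb T}F(x,z)\,dx=0$ for every $z$, and put $M=\|F\|_\infty+\|\partial_zF\|_{L^1(\mathbb T\times I)}$. Then*

$$
\Big|\int_IF(\psi(z),z)\,dz\Big|\le C_{j,K}\,\lambda^{-1/j}M .
$$

Taking $F=e^{-ix}a(z)$, and using the density of $C^1$ in $W^{1,1}$, gives the version stated in Section 1.

*Proof.* The function $H(x,z)=\int_0^xF(r,z)\,dr$ is periodic in $x$. It satisfies $|H|\le2\pi M$ and $\int_I\sup_x|\partial_zH|\,dz\le M$. On a compact interval $J\subset I$ where $\psi'\ne0$,

$$
F(\psi(z),z)=\frac1{\psi'(z)}\Big(\frac d{dz}\big[H(\psi(z),z)\big]-(\partial_zH)(\psi(z),z)\Big).
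$$

Integration by parts gives, with an absolute constant $C$,

$$
\Big|\int_JF(\psi(z),z)\,dz\Big|\le CM\Big(\sup_J\frac1{|\psi'|}+\int_J\Big|\Big(\frac1{\psi'}\Big)'\Big|\Big). \tag{7}
$$

If $j=1$, take $J=I$. The bracket in (7) is at most $(1+K)/\lambda$.

If $j\ge2$, put $\rho=\lambda^{-1/j}$. Suppose that $|\psi^{(m)}|\ge\rho^{-m}$ on some interval. Then $\psi^{(m-1)}$ is monotone there, and $|\psi^{(m-1)}|\ge\rho^{-(m-1)}$ outside a subinterval of length at most $2\rho$.

Apply this successively for $m=j,\dots,2$. The removed set has measure at most $2^j\rho$, so it contributes at most $2^j\rho M$. There remain at most $2^{j-1}$ intervals, on each of which $\psi'$ is monotone and $|\psi'|\ge1/\rho$. On each of them the bracket in (7) is at most $2\rho$. ∎

*Proof of Theorem 2.* Normalize so that $\|f_0\|_\infty+\|\partial_yf_0\|_{L^1}\le1$ and $\|g\|_{W^{1,1}}\le1$. We must show that, for every $x$,

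$$
\Big|\int_{\mathbb T}f(t,x,y)g(y)\,dy\Big|\le C\langle t\rangle^{-\alpha}. \tag{8}
$$

We may assume that $f_0$ and $g$ are smooth. Indeed, mollification preserves the normalization and the mean-zero condition. The mollified data converge in $L^2$, so by parabolic smoothing the solutions converge uniformly at each $t>0$. For $t\le1$, (8) follows from the maximum principle, so let $t\ge1$.

*Late times.* Summing (3) over $k$ and using $\sum_{k\ne0}e^{-\nu k^2t}\le(\pi/(\nu t))^{1/2}$, we get

$$
\|f(t)\|_\infty\le C(\nu t)^{-1/2}\sup_{k\ge1}\|S^{\nu/k}_{kt}\| . \tag{9}
$$

This proves (8) if $\nu\ge1$. Let $\nu<1$ and $\tau=\nu^{-\frac{N+1}{N+2}}$. By (B), for every $k\ge1$,

$$
\|S^{\nu/k}_{k\tau}\|\le C\big((k\tau)^{-\alpha}(\nu\tau)^{-1/2}+\nu\tau\big)\le C\nu^{\frac1{2(N+2)}}.
$$

For $t\ge(N+2)\tau$, the supremum in (9) is therefore at most $C\nu^{1/2}$. Hence $\|f(t)\|_\infty\le Ct^{-1/2}$, which gives (8).

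*Early times.* Let $1\le t\le(N+2)\tau$. Take $X$ and $G$ as in Section 2 with $\varepsilon=\nu$, and let $\widetilde X$ be an independent copy of $X$. The stochastic representation of (1) is

$$
f(t,x,y)=\mathbf E\,f_0\big(x+\widetilde X_t-\Phi(y+X),\ y+X_t\big).
$$

On $G$, Lemma 3 shows that $\psi(y)=\Phi(y+X)$ satisfies (2) with $\lambda=ct$ on each interval of Step 1. On each such interval, apply Lemma 4 to

$$
F(r,y)=f_0(x+\widetilde X_t-r,\ y+X_t)\,g(y),
$$

which has mean zero in $r$ and satisfies $M\le C$. On $G^c$, use $|F|\le C$ and (6). The left side of (8) is then at most $C(t^{-\alpha}+\nu t)\le Ct^{-\alpha}$. ∎
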